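# Short proofs of the theorems on elliptical polynomial spirals, with a stronger Hölder bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burrell, Falconer and Fraser computed the intermediate dimensions and the Assouad spectrum of the spirals $S_{p,q}=\{(t^{-p}\cos t,\ t^{-q}\sin t):t>1\}$. They then used dimension profiles and fractional Brownian motion to bound the Hölder exponent of a map from one such spiral onto another. We prove all three theorems, for all parameters, using only elementary calculus. The Hölder bound needs no dimension theory: it follows in a stronger form from the intermediate value theorem. Both dimension formulas follow from simple covers and one inequality obtained by counting points on vertical lines.

## 1. Results

Throughout, $0<p\le q$, $0<r\le s$ and $0<\alpha\le1$. Put
$$\gamma(t)=(t^{-p}\cos t,\ t^{-q}\sin t),\qquad S=S_{p,q}=\gamma\big((1,\infty)\big).$$
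We prove the three principal results of [BFF], which are Theorems 2.11, 2.1 and 2.6 there.

**Theorem A.** *If $p,r\le1$ and $f$ is an $\alpha$-Hölder map of $S_{p,q}$ onto $S_{r,s}$, then*
$$\alpha\le\frac{p+q+r+s-pr+qs}{(2+s-r)(p+q)}.$$

Surjectivity is implicit in [BFF]. Constant maps show that it cannot be dropped.

**Theorem B.** *Let $\theta\in[0,1]$. If $p\ge1$ then $\dim_\theta S=1$. If $p<1$ then*
$$\dim_\theta S=\frac{p+q+2\theta(1-p)}{p+q+\theta(1-p)}.$$

**Theorem C.** *For $\theta\in[0,1)$,*
$$\dim_{\mathrm A}^\theta S=\begin{cases}
\dfrac{2+q-p}{(1+q)(1-\theta)}&\text{if }\theta<\frac p{1+q}\text{ and }p<1,\\[3mm]
\dfrac{p-\theta(p-1)}{p(1-\theta)}&\text{if }\theta<\frac p{1+q}\text{ and }p\ge1,\\[3mm]
\dfrac{2+q-\theta(1+q)}{(1+q)(1-\theta)}&\text{if }\frac p{1+q}\le\theta<\frac q{1+q},\\[3mm]
2&\text{if }\theta\ge\frac q{1+q}.
\end{cases}$$

We deduce Theorem A from the following stronger statement, which appears to be new. Here $a_+=\max\{a,0\}$.

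**Theorem A′.** *If $f$ is an $\alpha$-Hölder map of $S_{p,q}$ onto $S_{r,s}$, then*
$$\alpha\le r+(1-p)_+\min\Big\{\frac rp,\ \frac sq\Big\}.$$

### Previous work

To my knowledge, [BFF] contains the only earlier proofs covering the full range of parameters.

- Theorem A is derived there from the box dimension of the target, a covering estimate for Hölder images, and the theory of dimension profiles and fractional Brownian images [Bu].
- Theorem B uses scale-dependent measures, a separation estimate for whole turns of the spiral, and the mass distribution principle of [FFK]. Once the box dimension is known, the lower bound also follows from a general inequality of Banaji and Rutar [BR].
- Theorem C uses a case analysis with four cut-off indices, a reduction to balls centred at the origin, general properties of the spectrum [FY], and Fraser's theorem for $p=q$ [Fr].

Tan [T] obtained Theorem B for $p=q$ independently. For $p\le1$, Chrontsios-Garitsis and Vellis [CV] proved $\alpha\le r/p$ by characterising the spirals that are Hölder arcs. Their bound is sharp when $p=q\ge r=s$. As they point out, it is weaker than Theorem A for some elliptical spirals.

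### What is new

The proofs below use no external result beyond elementary analysis.

The proof of Theorem A′ compares an upper and a lower bound on how fast the image of $\gamma(t)$ winds. It involves no dimensions, potential theory or probability. The result contains both Theorem A and the bound of [CV], since $r+(1-p)r/p=r/p$. For example, when $p=3/5$, $q=2$ and $r=s=1/2$, the bounds of [CV], [BFF] and Theorem A′ are $5/6$, $43/52$ and $3/5$ respectively. I do not claim that Theorem A′ is always sharp.

For Theorems B and C, a single inequality (Lemma 1) supplies every nontrivial lower bound. It only compares points on the same vertical line, so no distances between curves are estimated and no measures are constructed. In Theorem C all centres are treated at once, and the phases come from maximising one explicit function.

Three ingredients are borrowed. Counting turns to obstruct a Hölder map comes from [Fr, Theorem 2.1] and [CV]. Covering the outer turns along their length and the inner turns by a rectangle is as in [BFF]. Integrating over parallel lines is the classical slicing argument of Marstrand; see [Fa, Chapter 7].

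### Notation

We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on the fixed parameters and, in Section 2, on $f$. The diameter of a set $U$ is $|U|$. The least number of sets of diameter at most $\delta$ needed to cover $E$ is $N_\delta(E)$.

For $t,T\ge1$, the formula for $\gamma$ gives
$$t^{-q}\le|\gamma(t)|\le t^{-p},\qquad|\gamma'(t)|\lesssim t^{-p},\qquad\gamma\big([T,\infty)\big)\subset[-T^{-p},T^{-p}]\times[-T^{-q},T^{-q}].\tag{1}$$
So the length $\ell(T)$ of $\gamma|_{[1,T]}$ satisfies
$$\ell(T)\lesssim T^{1-p}\ \text{ if }p<1,\qquad\ell(T)\lesssim\log T\ \text{ if }p\ge1.\tag{2}$$

## 2. Hölder maps

**Proof of Theorem A′.** We may assume $\alpha>r$. Let $\Gamma(u)=(u^{-r}\cos u,\ u^{-s}\sin u)$, and set $\gamma(\infty)=\Gamma(\infty)=0$. For finite $u$, the point $(x,y)=\Gamma(u)$ determines $u$ through $x^2u^{2r}+y^2u^{2s}=1$. Thus $\Gamma$ is a continuous injection on the compact interval $[1,\infty]$, and so a homeomorphism onto $\overline{S_{r,s}}$.

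The map $f$ extends to an $\alpha$-Hölder map between the closures of the spirals, and the extension is onto by compactness. Hence
$$h=\Gamma^{-1}\circ f\circ\gamma:[1,\infty]\to[1,\infty]$$
is a continuous surjection.

*Upper bound for $h$.* Since $\Gamma(\pi)\in f(S)$, we can fix a finite $t_1$ with $h(t_1)=\pi$. Let $t$ be finite, and let $n\ge2$ be an integer with $n\pi\le h(t)$. By the intermediate value theorem, on the way from $t_1$ to $t$ we pass in order through points $t_1,\dots,t_n$ with $h(t_j)=j\pi$.

The points $f(\gamma(t_j))=\big((-1)^j(j\pi)^{-r},0\big)$ lie alternately on the two sides of the origin, so consecutive ones are at least $(n\pi)^{-r}$ apart. The Hölder condition gives $|\gamma(t_{j+1})-\gamma(t_j)|\gtrsim n^{-r/\alpha}$. Summing over $j$ yields $n^{1-r/\alpha}\lesssim\ell(t_1)+\ell(t)$. As $r<\alpha$, it follows that $h(t)$ is finite and
$$h(t)^{1-r/\alpha}\lesssim1+\ell(t).\tag{3}$$

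*Lower bound for $h$.* Since $h$ is onto and is finite on $[1,\infty)$, we have $h(\infty)=\infty$. This says that $f(0)=0$, and therefore
$$|\Gamma(h(t))|\lesssim|\gamma(t)|^\alpha.$$
We combine this with the first inequality in (1), applied to both spirals, at two kinds of times.

- If $\cos t=0$, then $|\gamma(t)|=t^{-q}$, so $h(t)^{-s}\lesssim t^{-q\alpha}$.
- If $\sin h(t)=0$, then $|\Gamma(h(t))|=h(t)^{-r}$, so $h(t)^{-r}\lesssim t^{-p\alpha}$.

Both occur for arbitrarily large $t$, because $h$ is continuous and tends to infinity. So for each $m\in\{r/p,\ s/q\}$ there are arbitrarily large $t$ with $h(t)\gtrsim t^{\alpha/m}$. For these $t$, (3) gives
$$t^{(\alpha-r)/m}\lesssim1+\ell(t).$$
By (2), $(\alpha-r)/m\le(1-p)_+$. ∎

**Proof of Theorem A.** Theorem A′ gives $p\alpha\le r$ and $q\alpha\le qr+(1-p)s$. Since $\alpha\le1$ and $s\ge r$, we also have $(1+s-r)(p+q)\alpha\le(1+s-r)(p+q)$. The sum of these three inequalities is
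$$(2+s-r)(p+q)\,\alpha\le p+q+r+s-pr+qs.\qquad∎$$

## 3. A lower bound for all covers

**Lemma 1.** *Let $T\ge1$ and $0<w\le T^{-p}$. Every countable cover $\{U_i\}$ of $S\cap\big([-w,w]\times[-T^{-q},T^{-q}]\big)$ satisfies*
$$\sum_i\big(|U_i|+T^{1+q}|U_i|^2\big)\gtrsim wT.$$

*Proof.* Put $c=15^{-p}/2$ and fix $x\in[0,cw]$. There are at least $T/2$ integers $k\in[T,2T]$. For each of them, the interval $[2\pi k+\pi/3,\ 2\pi k+\pi/2]$ lies in $(T,15T)$. On this interval $t^{-p}\cos t$ passes from a value at least $cT^{-p}$ to $0$. So the interval contains a point $t_k$ with $\gamma(t_k)=(x,y_k)$, and $(x,y_k)$ lies in the given rectangle.

Since $\cos t_k=xt_k^p$ is nondecreasing in $k$, the numbers $\sin t_k\ge1/2$ are nonincreasing. By the mean value theorem,
$$y_k-y_{k+1}\ge\big(t_k^{-q}-t_{k+1}^{-q}\big)\sin t_k\gtrsim T^{-1-q}.$$
Hence $U_i$ contains $\lesssim1+T^{1+q}|U_i|$ of the points $(x,y_k)$.

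Let $J_i$ be a closed interval of length $|U_i|$ containing the projection of $U_i$ to the horizontal axis. If $x\notin J_i$, then $U_i$ contains none of these points. Counting the points gives
$$T\lesssim\sum_i\mathbf 1_{J_i}(x)\big(1+T^{1+q}|U_i|\big).$$
Now integrate over $x\in[0,cw]$. ∎

## 4. Intermediate dimensions

For $\theta\in(0,1]$ and $\delta\in(0,1)$, let $H^d_\delta$ be the infimum of $\sum_i|U_i|^d$ over covers of $S$ with $\delta\le|U_i|\le\delta^\theta$. The lower and upper intermediate dimensions [FFK] are
$$\inf\Big\{d\ge0:\liminf_{\delta\to0}H_\delta^d=0\Big\}\quad\text{and}\quad\inf\Big\{d\ge0:\limsup_{\delta\to0}H_\delta^d=0\Big\}.$$
When they agree, their common value is $\dim_\theta S$. Both lie between the Hausdorff and upper box dimensions, directly from the definitions. One sets $\dim_0S=\dim_{\mathrm H}S$.

**Proof of Theorem B.** The set $S$ is a countable union of rectifiable arcs, so $\dim_{\mathrm H}S=1$. This settles $\theta=0$. If $p\ge1$, then (1) and (2) with $T=\delta^{-1/p}$ give $N_\delta(S)\lesssim\delta^{-1}(1+\log(1/\delta))$. The upper box dimension is then $1$, which settles this case too.

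Now let $p<1$ and $\theta>0$. Set
$$D=p+q+\theta(1-p),\qquad d=1+\frac{\theta(1-p)}D,\qquad T=\delta^{-\theta/D}.$$
Then $d\in(1,2)$ is the claimed dimension, and
$$\delta^{1-d}=T^{1-p},\qquad\delta^{\theta(2-d)}=T^{-p-q},\qquad\delta^\theta\le T^{-q}.\tag{4}$$

*Upper bound.* By (2), we can cover $\gamma([1,T])$ by $\lesssim T^{1-p}/\delta$ discs of diameter $\delta$. Both sides of the rectangle in (1) are at least $\delta^\theta$, so we can cover it by $\lesssim T^{-p-q}/\delta^{2\theta}$ discs of diameter $\delta^\theta$. By (4), $H^d_\delta\lesssim1$. Hence $H_\delta^{d+\varepsilon}\lesssim\delta^{\theta\varepsilon}\to0$ for every $\varepsilon>0$.

*Lower bound.* If $\delta\le|U|\le\delta^\theta$, then (4) gives
$$|U|+T^{1+q}|U|^2\le\big(\delta^{1-d}+T^{1+q}\delta^{\theta(2-d)}\big)|U|^d=2T^{1-p}|U|^d.$$
Lemma 1 with $w=T^{-p}$ now gives $H_\delta^d\gtrsim1$. ∎

## 5. The Assouad spectrum

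Fix $\theta\in[0,1)$. For $\delta\in(0,1)$ put
$$R=\delta^\theta,\qquad M=\sup_{z\in S}N_\delta\big(S\cap B(z,R)\big).$$
The Assouad spectrum $\dim_{\mathrm A}^\theta S$ [FY] is the infimum of those $a\ge0$ for which $M/(R/\delta)^a$ is bounded over $\delta\in(0,1)$.

The following observation lets us treat all centres $z$ at once.

**Lemma 2.** *If $k\ge1$ and $E\subset\gamma([k,k+1])$, then $N_\delta(E)\lesssim1+|E|/\delta$.*

*Proof.* The two coordinates of $\gamma'(t)$ are nonzero multiples of
$$\sin\big(t+\arctan(p/t)\big)\quad\text{and}\quad\cos\big(t+\arctan(q/t)\big).$$
For $b>0$ and $t\ge1$, the derivative of $t+\arctan(b/t)$ is $1-b/(t^2+b^2)\in[\tfrac12,1]$. So each coordinate of $\gamma'$ vanishes at most once on $[k,k+1]$.

Thus $\gamma([k,k+1])$ consists of at most three arcs on which both coordinates $x,y$ are monotone. On each such arc, one of the maps $x+y$ and $x-y$ changes distances by a factor between $1$ and $\sqrt2$. This reduces the claim to subsets of a line, where it is clear. ∎

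**Proof of Theorem C.** Put
$$L=\delta^{-1/(1+q)},\qquad\varphi(T)=T\min\{R,T^{-p}\}.$$
We first prove two estimates that hold for all parameters.

*Lower estimate.* Divide $[-R,R]^2$ into nine equal squares. Each has diameter less than $R$, so $N_\delta(S\cap[-R,R]^2)\le9M$. If $T\ge R^{-1/q}$ and $w=\min\{R,T^{-p}\}$, then the rectangle of Lemma 1 lies in $[-R,R]^2$. Therefore
$$M\gtrsim\frac{\varphi(T)}{\delta+T^{1+q}\delta^2}\qquad\text{for all }T\ge R^{-1/q}.\tag{5}$$

*Upper estimate.* Let $B$ be any disc of radius $R$. Note that $\varphi(T)/T\ge\delta$ for $1\le T\le L$.

For each integer $1\le k\le L$, the set $B\cap\gamma([k,k+1])$ has diameter $\lesssim\varphi(k)/k$. By Lemma 2, it can be covered by $\lesssim\varphi(k)/(k\delta)$ sets of diameter $\delta$.

By (1), the set $B\cap\gamma([L,\infty))$ lies in a rectangle with sides $2\varphi(L)/L$ and $2L^{-q}=2L\delta$. Both sides are at least $\delta$, so $\lesssim\varphi(L)/\delta$ sets of diameter $\delta$ cover it. Summing,
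$$M\lesssim\frac{1+\log L}{\delta}\,\max_{1\le T\le L}\varphi(T).\tag{6}$$

*The case $\theta\ge q/(1+q)$.* Take $T=R^{-1/q}$ in (5). Then $T^{1+q}\delta\ge1$ and $\varphi(T)=RT$, so $M\gtrsim RT^{-q}/\delta^2=(R/\delta)^2$. The reverse inequality holds for every planar set. Hence $\dim_{\mathrm A}^\theta S=2$.

*The case $\theta<q/(1+q)$.* Now $R^{-1/q}<L$. The function $\varphi$ equals $RT$ up to $T=R^{-1/p}$, and equals $T^{1-p}$ afterwards. Since $R^{-1/p}\ge R^{-1/q}$, its maximum on $[1,L]$ is attained at some $T_*\in[R^{-1/q},L]$. As $T_*^{1+q}\delta\le1$, estimates (5) and (6) give
$$\frac{\varphi(T_*)}\delta\ \lesssim\ M\ \lesssim\ \frac{\varphi(T_*)}\delta\Big(1+\log\frac1\delta\Big).$$
So if $\varphi(T_*)/\delta=\delta^{-\beta}$, then $\dim_{\mathrm A}^\theta S=\beta/(1-\theta)$. Finally, $R^{-1/p}<L$ exactly when $\theta<p/(1+q)$, which gives the following values.

| Range | $T_*$ | $\varphi(T_*)$ | $\beta$ |
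|---|---|---|---|
| $\theta<\frac p{1+q}$, $p<1$ | $L$ | $L^{1-p}$ | $1+\frac{1-p}{1+q}$ |
| $\theta<\frac p{1+q}$, $p\ge1$ | $R^{-1/p}$ | $R^{1-1/p}$ | $1-\frac{\theta(p-1)}p$ |
| $\frac p{1+q}\le\theta<\frac q{1+q}$ | $L$ | $RL$ | $1-\theta+\frac1{1+q}$ |

Dividing the last column by $1-\theta$ gives the first three formulas of Theorem C. ∎

**Remark.** In the arXiv version of [BFF], the proof of Theorem A passes through their Lemma 2.2. The proof of that lemma places the $\alpha$-Hölder image of an $a\times b$ rectangle inside a rectangle with sides comparable to $a^\alpha$ and $b^\alpha$. This inclusion can fail when $b$ is much smaller than $a$, as the map $(x,y)\mapsto(x,|x|)$ shows. The step is harmless for the identity map and when $p=q$. We neither use nor claim that lemma, and Section 2 shows that Theorem A holds independently of it.
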